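\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\prt}{part}
\DeclareMathOperator{\cnt}{count}
\DeclareMathOperator{\hgt}{height}

\begin{document}

\title{Maximum Likelihood for Spherical Gaussian Mixtures\\
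(with Unequal Variances)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that fits a mixture of $k$ spherical Gaussians
to an arbitrary set of $n$ points in $\RR^d$, with average log-likelihood within
an additive $O(d)$ of the maximum. The means, weights and variances are all free,
subject only to a given lower bound $\sigma_0$ on the standard deviations, and
both $k$ and $d$ are part of the input. The error does not depend on $k$, on $n$,
or on how much the variances differ. It is optimal up to the constant factor,
unless $\mathrm{P}=\mathrm{NP}$. Such a guarantee was previously known for
Gaussians that share a single variance. The running time is
$\poly(n,d,\log\Delta)+2^{O((\log\log\Delta)^3)}$, where $\Delta$ is the diameter
of the data in units of $\sigma_0$. This is polynomial, for instance, whenever the
input numbers have polylogarithmically many bits. If the output may have
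$k+2\log_2 k+2$ components, the running time is polynomial on every input.
\end{abstract}

\section{Introduction}

We study maximum likelihood estimation of Gaussian mixtures in the worst case.
The input is a set of $n$ points in $\RR^d$ and a number $k$. The task is to
choose the weights, means and variances of $k$ spherical Gaussians so that their
mixture gives the data the largest possible likelihood. Nothing is assumed about
where the data came from, and neither $k$ nor $d$ is a constant. The likelihood is
unbounded if a variance may tend to zero~\cite{KW56}, so the input includes a
lower bound $\sigma_0$ on the standard deviations. We compute a mixture of $k$
Gaussians whose average log-likelihood is within $O(d)$ of the maximum.

An additive error of $O(d)$ is the analog of a constant factor approximation for
this problem. The log-likelihood shifts when the unit of length changes, so only
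additive guarantees are independent of the unit. Misjudging the variance of a
Gaussian by a constant factor costs $\Theta(d)$ per point. Moreover, an error of
$\eps d$ is NP-hard to guarantee for some constant $\eps>0$.

Gaussian mixtures are among the most widely used statistical models. In practice
they are fitted by the EM heuristic~\cite{DLR77}, which climbs the likelihood and
may stop at a poor local optimum. A large theoretical literature deals with data
that is sampled from an unknown mixture, or from a distribution close to one. It
includes algorithms for separated mixtures (e.g.~\cite{Das99,AK05,VW04}), for a
fixed number of components (e.g.~\cite{BS10,MV10,HC26}), and for density
estimation (e.g.~\cite{AJOS14,DK20,TH26}). These results rely on the distributional
assumption, and they do not bound the likelihood attained on arbitrary data.

Much less is known about the optimization problem itself. Arora and
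Kannan~\cite{AK05} posed it as a question of approximation, in a version where each
point is scored by its most likely Gaussian. They solved the case in which all $k$
Gaussians are spherical and have the same variance. That case reduces to $k$-means,
and a constant factor approximation for $k$-means gives an error of $O(d)$ per
point. Tosh and Dasgupta~\cite{TD18} proved NP-hardness and hardness of
approximation for spherical mixtures. For unequal variances, Bl\"omer, Brauer and
Bujna~\cite{BBB16} approximate the complete-data likelihood on a restricted class of
instances, in time exponential in $k$. Coresets~\cite{LFKF18,FKW19} reduce the number
of points, but the reduced instance still has to be solved. We know of no published
algorithm that matches the guarantee of Arora and Kannan for unequal variances in time
polynomial in $k$. Using one variance for all components can lose $\Theta(d\log\Delta)$
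per point, where $\Delta$ is the diameter of the data in units of $\sigma_0$.

We obtain the error $O(d)$ for every $k$, $d$ and $\Delta$, both for the mixture
likelihood and for the version of Arora and Kannan. There is one reservation about the
running time. With exactly $k$ components, it has an additive term
$2^{O((\log\log\Delta)^3)}$. The term is polynomial in $n$ as long as
$\log\Delta\le 2^{(\log n)^{1/3}}$, which covers integer inputs with polylogarithmically
many bits. It is absent if $k\ge C\log\Delta\log\log\Delta$ for a suitable constant
$C$, or if $2\log_2 k+2$ extra components are allowed. We do not know how to remove it
in general.

We first reduce the likelihood to a clustering objective, in which a cluster $C$ of
radius $\rho$ costs $|C|\cdot(\ln\rho+\frac1d\ln\frac{n}{|C|})$. Assigning each point
to its most likely component may lose $\ln k$ per point, which is too much in low
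dimension. We avoid this loss by pooling the densities of overlapping components,
using a stopping time argument in the style of Calder\'on and Zygmund. The result is
a facility location problem. A facility is a Gaussian, and a point pays it a
\emph{height}, which depends on its variance and weight, plus a squared distance
measured in units of its radius. We can afford to lose a constant factor on the
squared distances. We cannot afford any factor greater than $1$ on the heights.

For this problem we use the dual ascent and the Lagrangian relaxation of Jain and
Vazirani~\cite{JV01}. Conflicts between tight facilities are resolved in favor of the
larger scale. This rule is due to Charikar and Panigrahy~\cite{CP04}; it was applied to
size-dependent cluster costs by Banerjee, Ostrovsky and Rabani~\cite{BOR21}, and to
balls with connection costs by Herold, Kipouridis and Spoerhase~\cite{HKS25}. The rule
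alone does not suffice here, because Gaussians have tails. A narrow and heavy Gaussian
can reach farther than a wide and light one. If we open the wide one, the points in the
tail of the narrow one may be unable to pay for the move. If we open the narrow one,
the points in the tail of the wide one are stranded instead.

We make two changes to the primal-dual schema. First, a point does not stop raising its
dual variable when it reaches a tight facility. It goes on for a period equal to its
squared distance from that facility, and this extra amount pays for a later move.
Second, two facilities conflict only if they share a point that lies deep enough in the
wider one. A point may then pay for many open facilities, but its payments decrease
geometrically and are covered by its own squared distance. Together these changes
preserve the heights and the Lagrange multiplier exactly.

The search for the multiplier ends with one solution that has too many clusters and one
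that has too few. We combine them along a forest, at the price of $O(\log k)$ extra
clusters. As in the work of Li and Svensson on $k$-median~\cite{LS16}, the extra clusters
are removed in a separate step, though by a different argument. If $k$ is large, we give
up the smallest clusters, much as in~\cite{BOR21}. If $k$ is small, we prove a dichotomy.
Either the optimum can spare $O(\log k)$ clusters at little cost, or some nearly optimal
solution has few clusters crossing each node of a single linkage tree. In the second case
dynamic programming finds it. To keep the tails from crossing many nodes, we inflate the
radii by random amounts, adapting the exponential shifts of Miller, Peng and
Xu~\cite{MPX13}.

Section~\ref{sec: def} reduces the likelihood to clustering and sets up the dual program.
Section~\ref{sec: alg} presents the algorithm and states the results, the main one being
Theorem~\ref{thm: main}. Section~\ref{sec: proof} contains the analysis. The constants are
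chosen for ease of verification.

\section{Definitions and Preliminary Claims}\label{sec: def}

An instance consists of a multiset $X$ of $n$ points in $\RR^d$, an integer $1\le k\le n$,
and a number $\sigma_0>0$. A \emph{$k$-mixture} is a density
$f=\sum_i w_i\,\mathcal{N}(c_i,\sigma_i^2 I)$ with at most $k$ terms, where $w_i>0$,
$\sum_i w_i=1$ and $\sigma_i\ge\sigma_0$. We want to maximize
$\LL(f)=\frac1n\sum_{x\in X}\ln f(x)$. Put
$$
\Delta=\max\{16,\ \diam(X)/\sigma_0\},\qquad L=\lceil\log_2\Delta\rceil,\qquad R=2^L .
$$
Scaling the space shifts all log-likelihoods by the same amount, so we assume that
$\sigma_0\sqrt{2d}=1$. Then $\diam(X)\le R$. Running times count arithmetic operations,
logarithms and square roots at unit cost. We write $y^+=\max\{y,0\}$, and all constants
hidden by $O(\cdot)$ are absolute.

A \emph{component} is a triple $i=(c_i,r_i,w_i)$ with center $c_i\in\RR^d$, radius
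$r_i\ge1$ and weight $0<w_i\le1$. It stands for the Gaussian with
$\sigma_i=r_i/\sqrt{2d}$. Its \emph{height} and its normalized squared distance to $x$ are
$$
h_i=\ln r_i+\frac1d\ln\frac1{w_i}\ \ge 0,\qquad q_i(x)=\frac{\|x-c_i\|^2}{r_i^2}.
$$
In this notation $\LL(f)=\frac d2\ln\frac d\pi-\frac dn\cdot\loss(f)$, where
$$
\loss(f)=-\frac1d\sum_{x\in X}\ln\sum_i e^{-d(h_i+q_i(x))}.
$$
So our goal is to minimize $\loss(f)$ up to an additive $O(n)$.

For a cluster $C\subseteq X$, let $\cm(C)$ be its mean. We use the following standard
identity.
\begin{proposition}\label{pr: mean}
For every $y\in\RR^d$,
$\sum_{x\in C}\|x-y\|^2=\sum_{x\in C}\|x-\cm(C)\|^2+|C|\cdot\|y-\cm(C)\|^2$.
\end{proposition}

Define $\rho(C)\in[1,R]$ by
$\rho(C)^2=\max\{1,\frac1{|C|}\sum_{x\in C}\|x-\cm(C)\|^2\}$. The component
\emph{fitted} to $C$ is $i(C)=(\cm(C),\rho(C),|C|/n)$. It satisfies
\begin{equation}\label{eq: fitted}
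\sum_{x\in C}q_{i(C)}(x)\le|C|.
\end{equation}
For a partition $\cC$ of $X$, let $f_\cC$ be the mixture of the fitted components, and let
$$
\cost(\cC)=\sum_{C\in\cC}|C|\cdot h_{i(C)}
=\sum_{C\in\cC}|C|\left(\ln\rho(C)+\frac1d\ln\frac n{|C|}\right).
$$
Let $\opt(k)$ be the least cost of a partition into at most $k$ clusters.

For a finite set $S$ of components, whose weights need not add up to $1$, and for
$\kappa>0$, let
$$
\val_\kappa(S)=\sum_{x\in X}\min_{i\in S}\left(h_i+\kappa q_i(x)\right)
+\frac nd\sum_{i\in S}w_i .
$$
Let $\prt_\kappa(S)$ be the partition that assigns each point to a component attaining
this minimum. It has at most $|S|$ clusters. The next lemma shows that a constant factor
on the squared distances is harmless.

\begin{lemma}\label{lm: partition}
If $0<\kappa\le1$, then $\cost(\prt_\kappa(S))\le\val_\kappa(S)+\frac n2\ln\frac1\kappa$.
\end{lemma}

\begin{proof}
Let $C$ be the cluster of $i\in S$, and let $\bar q$ be the average of $q_i$ over $C$. By
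Proposition~\ref{pr: mean},
$\rho(C)^2\le r_i^2\max\{1,\bar q\}\le\frac{r_i^2}{\kappa}\max\{1,\kappa\bar q\}$. Hence
$\ln\rho(C)\le\ln r_i+\kappa\bar q+\frac12\ln\frac1\kappa$. Also,
$\ln\frac n{|C|}\le\ln\frac1{w_i}+\frac{nw_i}{|C|}$. Multiply by $|C|$ and sum over the
clusters.
\end{proof}

\begin{lemma}\label{lm: reduction}
The following assertions hold.
\begin{enumerate}
\item For every partition $\cC$, $\loss(f_\cC)\le\cost(\cC)+n$.
\item For every $k$-mixture $f$, $\opt(k)\le\loss(f)+17n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, keep at each point only the term of its own cluster, and
apply~\eqref{eq: fitted}.

For the second, number the components of $f$ so that $r_1\ge r_2\ge\cdots$. Put
$a_j=e^{-dh_j}=w_jr_j^{-d}$ and
$$
F_i(y)=\sum_{j\le i}a_j\,e^{-d\|y-c_j\|/r_j},\qquad D_i=F_i(c_i).
$$
Let $F$ be the last of the functions $F_i$. Scan the components in order, and \emph{keep}
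$i$ unless some kept $j<i$ satisfies
\begin{equation}\label{eq: dominate}
D_i\le e^{5d}\,D_j\,e^{-dq_j(c_i)}.
\end{equation}
Thus for every $i$ there is a kept $j\le i$ that satisfies~\eqref{eq: dominate}.

We claim that $\sum_{i\ \mathrm{kept}}D_ir_i^d\le2e^d$. Let $B_i$ be the ball of radius
$r_i$ around $c_i$. If $j<i$ are kept and $y\in B_j\cap B_i$, then $q_j(c_i)\le4$, so
$D_i>e^dD_j>2D_j$. Hence the sum of $D_i$ over the kept $i$ with $y\in B_i$ is at most
twice its last term. Moreover, $y\in B_i$ implies $D_i\le e^dF_i(y)\le e^dF(y)$, because
$r_j\ge r_i$ for all $j\le i$. So for every $y\in\RR^d$,
$$
\sum_{i\ \mathrm{kept}:\ y\in B_i}D_i\le2e^dF(y).
$$
Let $\nu$ be the volume of the unit ball. The integral of the left-hand side is
$\nu\sum_{i\ \mathrm{kept}}D_ir_i^d$, and
$\int F=\sum_jw_j\int e^{-d\|u\|}\,du=\nu\,d!/d^d\le\nu$. This proves the claim.

Let $S$ consist of the kept components, with the new weights $D_ir_i^d/(2e^d)$. These add
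up to at most $1$, and the new height of $i$ is at most $2-\frac1d\ln D_i$.

Now fix $x$, and put $U=\max_{j\ \mathrm{kept}}D_je^{-dq_j(x)/4}$. For an integer $m\ge1$,
let $J_m$ be the set of all $j$ with $m-1\le\|x-c_j\|/r_j<m$. Suppose that $J_m$ is not
empty, and let $i$ be its largest index. Every $j\in J_m$ has $\|c_i-c_j\|\le2mr_j$, so
$$
\sum_{j\in J_m}a_je^{-dq_j(x)}\le e^{-d(m-1)^2}\sum_{j\in J_m}a_j
\le e^{-d(m-1)^2+2dm}\,D_i .
$$
Take a kept $j\le i$ that satisfies~\eqref{eq: dominate}. As $r_j\ge r_i$, we have
$q_j(x)\le2q_j(c_i)+2m^2$, and so $q_j(c_i)\ge\frac14q_j(x)-\frac12m^2$. Therefore
$D_i\le e^{5d+dm^2/2}\,U$. The identity $5+\frac12m^2+2m-(m-1)^2=12-\frac12(m-4)^2$ now gives
$$
\sum_je^{-d(h_j+q_j(x))}\le e^{12d}\,U\sum_{m\ge1}e^{-d(m-4)^2/2}\le e^{13d}\,U .
$$
Taking logarithms and summing over $x$, we get $\val_{1/4}(S)\le\loss(f)+13n+2n+n$.
Lemma~\ref{lm: partition} completes the proof.
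\end{proof}

It remains to find a partition into at most $k$ clusters of cost $\opt(k)+O(n)$. We take
as facilities the components in
$$
\cF=X\times\{1,2,4,\dots,R\}\times\left\{\tfrac1n,\tfrac2n,\dots,1\right\}.
$$
Replace the bound on their number by a Lagrange multiplier $\lambda\ge0$, so that opening
$i$ costs $\lambda+\frac nd w_i$. The constraints of the dual of the facility location
relaxation, for the connection costs $h_i+6q_i(x)$, are
\begin{equation}\label{eq: dual}
\sum_{x\in X}\left(\alpha_x-h_i-6q_i(x)\right)^+\le\lambda+\frac nd\,w_i
\qquad\forall i\in\cF .
\end{equation}

\begin{lemma}\label{lm: duality}
If $\alpha$ satisfies~\eqref{eq: dual}, then $\sum_x\alpha_x\le\opt(k)+\lambda k+14n$ for
every $k$.
\end{lemma}

\begin{proof}
Consider a cluster $C$ of an optimal partition. Define $i\in\cF$ by taking the point of $C$
nearest to $\cm(C)$, the radius $\rho(C)$ rounded up to a power of $2$, and the weight
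$|C|/n$. Then $h_i\le h_{i(C)}+1$, and $\sum_{x\in C}q_i(x)\le2|C|$ by
Proposition~\ref{pr: mean}. So~\eqref{eq: dual} gives
$\sum_{x\in C}\alpha_x\le\lambda+|C|\cdot(h_{i(C)}+14)$. Sum over the clusters.
\end{proof}

\section{The Algorithm}\label{sec: alg}

The algorithm is built from three procedures, summarized in Algorithm~\ref{fig: alg}. The
first, {\sc PrimalDual}$(\lambda)$, solves the Lagrangian relaxation in two phases.

Phase 1 computes $\alpha$. Time runs from $0$, all points start out active, and the
variable $\alpha_x$ of an active point equals the current time. There are two kinds of events.
\begin{itemize}
\item A component $i\in\cF$ becomes \emph{tight} at the first time $\tau_i$ at which
$$
\sum_{x\in X}\left(\alpha_x-h_i-5q_i(x)\right)^+=\lambda+\frac nd\,w_i .
$$
\item An active point $x$ becomes inactive when, for some tight $i$, the time reaches
$$
\theta_i(x)=\max\{\tau_i,\ h_i+5q_i(x)\}+q_i(x).
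$$
From then on $\alpha_x$ is fixed. We call one such $i$ the \emph{witness} of $x$.
\end{itemize}
The phase ends when no point is active. The sums above are piecewise linear in time, with
$O(n|\cF|)$ breakpoints in total, so the phase takes polynomial time. For a tight $i$, the
\emph{payment} of $x$ to $i$ is
$\beta_{ix}=(\min\{\alpha_x,\tau_i\}-h_i-5q_i(x))^+$. By construction,
\begin{equation}\label{eq: phase 1}
\sum_{x\in X}\beta_{ix}=\lambda+\frac nd\,w_i
\qquad\text{and}\qquad
\alpha_x=\min_{i\ \mathrm{tight}}\theta_i(x).
\end{equation}

Phase 2 scans the tight components by nonincreasing radius, breaking ties arbitrarily. We
say that $i$ \emph{blocks} $j$ if $i$ precedes $j$ in the scan and some $z\in X$ satisfies
\begin{equation}\label{eq: block}
\beta_{iz}>0,\qquad\beta_{jz}>0,\qquad\alpha_z-h_i\ge2q_j(z).
\end{equation}
A component is opened unless an open component blocks it. If $S$ is the set of open
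components, the procedure returns $\prt_{1/6}(S)$.

The second procedure, {\sc Relaxed}$(k)$, returns at most $k+s(k)$ clusters, where
$$
s(k)=2\lfloor\log_2k\rfloor+2 .
$$
If {\sc PrimalDual}$(0)$ has at most $k$ clusters, we return them. Otherwise we bisect the
interval $[0,n(\ln R+16)]$, whose right end yields a single cluster (see the proof of
Corollary~\ref{cor: relaxed}). We get $\lambda_1<\lambda_2\le\lambda_1+1$, for which
{\sc PrimalDual} returns partitions $\cC_1$ and $\cC_2$ with $k_1>k$ and $k_2\le k$
clusters. Define $a\in[0,1)$ by $ak_1+(1-a)k_2=k$.

Let $V_1$ and $V_2$ be the components fitted to the clusters of $\cC_1$ and $\cC_2$, viewed
as two disjoint \emph{sides}. Order $V_1\cup V_2$ by nondecreasing radius. The \emph{parent}
$\pi(u)$ of $u$ is a component $v$ that minimizes $h_v+q_v(c_u)$, among those that lie on
the other side and come after $u$. If there is none, $u$ is a root. This defines a forest
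whose edges join the two sides. For $x\in X$, let $i_1(x)$ and $i_2(x)$ be the components
of its two clusters. Let $u(x)$ be the earlier of the two and $v(x)$ the later. For
$y\in[0,1]^{V_1\cup V_2}$, put
$$
\cnt(y)=\sum_{u\in V_1}y_u+\sum_{u\in V_2}(1-y_u),\qquad
\hgt(y)=\sum_{x\in X}\left(y_{u(x)}h_{i_1(x)}+(1-y_{u(x)})h_{i_2(x)}\right).
$$
We maintain a set $W$ of vertices. A \emph{piece} is either a single vertex of $W$ or a
tree of the forest with $W$ removed. The vector $y$ is always constant on each piece.
Start with $W=\emptyset$ and $y\equiv a$, so that $\cnt(y)=k$. Then repeat the following
until $y$ is integral.
\begin{itemize}
\item If two pieces have fractional values, move this pair of values along a line on which
$\cnt$ is constant, in a direction in which $\hgt$ does not increase, until one of them is
integral.
\item If exactly one piece has a fractional value, add to $W$ a vertex of this piece whose
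removal leaves subtrees that each contain at most half of its vertices from $V_2$. Every
tree has such a vertex.
\end{itemize}
Call $u$ \emph{selected} if $u\in V_1$ and $y_u=1$, or if $u\in V_2$ and $y_u=0$. Let $S$
consist of the selected components, the components in $W$, and the parents of the latter.
The procedure returns $\prt_{1/2}(S)$.

\begin{lemma}\label{lm: forest}
We have $|S|\le k+s(k)$. If $u$ is neither selected nor a root, then $\pi(u)\in S$.
\end{lemma}

\begin{proof}
Since $\cnt(y)=k$ is an integer, a piece that is the only fractional one is not a single
vertex. So it contains a vertex of $V_2$. Integral values never change, so each piece that
is split lies in a subtree left by the previous split. The number of vertices from $V_2$
in these pieces starts at no more than $k$ and at least halves each time. Thus
$|W|\le\lfloor\log_2k\rfloor+1$. Exactly $k$ components are selected, which gives the
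bound on $|S|$.

If $u$ or $\pi(u)$ is in $W$, then $\pi(u)\in S$ by definition. Otherwise they lie in the
same piece and on opposite sides, so exactly one of them is selected.
\end{proof}

The third procedure, {\sc Tree}$(k)$, is meant for small $k$. It begins by compressing the
instance, grouping the points into rings around a few centers as in~\cite{Che09}. For
$r\in\{1,2,4,\dots,R\}$, call $c\in X$ \emph{$r$-heavy} if at least $\frac n{2kL}$ points
of $X$ lie within distance $3r$ of $c$. Let $Z_r$ be a maximal set of $r$-heavy points with
pairwise distances greater than $6r$, and let $Z=\bigcup_rZ_r$. Then $|Z_r|\le2kL$, and
$Z_R\ne\emptyset$. The \emph{type} of $x\in X$ is the pair $p(x)=(z,b)$, where $z$ is a
nearest point of $Z$, and $b\ge1$ is the least power of $2$ with $b\ge\|x-z\|$. Let $P$ be
the set of types that occur, and let $n_p$ be the number of points of type $p$. We have
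$$
|P|\le N:=2kL(L+1)^2 .
$$
Identify $z\in Z$ with the pair $(z,0)$. For distinct pairs, put
$\dist((z,b),(z',b'))=\|z-z'\|+b+b'$. This is a metric on $Z\cup P$ of diameter at most
$3R$. For a component $i$ centered in $Z$, put $\hat q_i(p)=\dist(p,c_i)^2/r_i^2$. If
$p(x)=(z,b)$ and $c\in Z$, then $\|z-c\|\le2\|x-c\|$ and $b\le2\|x-c\|+1$. Hence
$\|x-c\|\le\dist(p(x),c)\le4\|x-c\|+1$, and
\begin{equation}\label{eq: types}
q_i(x)\le\hat q_i(p(x))\le32q_i(x)+2 .
\end{equation}

Next, take a minimum spanning tree of $(P,\dist)$, delete its longest edge, and recurse on
both parts. This gives a binary tree whose \emph{nodes} are subsets of $P$, with root $P$
and singleton leaves. For a node $v\ne P$, the distance from $v$ to $P\setminus v$ is
attained by an edge of the spanning tree, and this edge is at least as long as every tree
edge inside $v$. Therefore, with diameters of nodes measured in $\dist$,
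\begin{equation}\label{eq: linkage}
\diam(v)\le N\cdot\dist(v,P\setminus v).
\end{equation}
We use the parameters
\begin{gather*}
H=\ln(4Rk),\qquad\Lambda=28NH,\qquad m_1=\lceil e\ln\Lambda\cdot\ln(8N)\rceil,\\
m_2=\lceil(s(k)+1)(1+\ln(2\Lambda k))\rceil,\qquad\omega=1+m_1+m_2,
\end{gather*}
and the set of components
$\cG=Z\times\{1,2,4,\dots,4R\}\times\{\frac1k,\frac2k,\dots,1\}$. We fill a table
$T(v,A,j)$, where $v$ is a node, $A\subseteq\cG$ has at most $\omega$ elements, and
$0\le j\le k$. Here $A$ holds components that are already paid for, and $j$ more may be
opened. Write $w(B)=\sum_{i\in B}w_i$ for $B\subseteq\cG$. For a leaf $\{p\}$, and for a
node $v$ with children $v'$ and $v''$, set
\begin{align*}
T(\{p\},A,j)&=\min\left\{\tfrac nd\,w(B)+n_p\left(h_i+\tfrac18\hat q_i(p)\right):\
|B|\le\min\{j,1\},\ i\in A\cup B\right\},\\
T(v,A,j)&=\min\big\{\tfrac nd\,w(B)+T(v',A',j')+T(v'',A'',j''):\\
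&\hspace{4em}|B|\le\omega,\ \ A',A''\subseteq A\cup B,\ \ |B|+j'+j''\le j\big\}.
\end{align*}
A minimum over the empty set is infinite. Let $S$ be the union of the sets $B$ that attain
$T(P,\emptyset,k)$. The procedure returns $\prt_{1/8}(S)$, which has at most $k$ clusters.

The main procedure, {\sc Fit}$(k)$, runs {\sc Relaxed}$(k-s(k))$ if $k>s(k)$, and runs
{\sc Tree}$(k)$ if $k<(s(k)+1)\ln R$. At least one of the conditions holds, and both
procedures return at most $k$ clusters. It takes the cheaper partition $\cC$ and outputs
$f_\cC$.

\begin{theorem}\label{thm: main}
{\sc Fit}$(k)$ outputs a $k$-mixture $f$ such that $\LL(f)\ge\LL(f^*)-O(d)$ for every
$k$-mixture $f^*$. It runs in time
$\poly(n,d,\log\Delta)+2^{O((\log\log\Delta)^3)}$. The second term is absent if
$k\ge(s(k)+1)\ln R$.
\end{theorem}

\begin{proof}
The guarantee follows from Corollary~\ref{cor: fit} below and Lemma~\ref{lm: reduction}.
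Everything except the table takes time $\poly(n,d,L)$. The table is computed only if
$k<(s(k)+1)\ln R$, which implies $k=O(L\log L)$. In that case $N$, $\Lambda$ and $|\cG|$
are polynomial in $L$, and $\omega=O(\log^2L)$. So the table takes time
$\poly(L)\cdot|\cG|^{O(\omega)}=2^{O(\log^3L)}$.
\end{proof}

\begin{theorem}\label{thm: extra}
In time $\poly(n,d,\log\Delta)$, one can compute a mixture $f$ with at most
$k+2\log_2k+2$ components such that $\LL(f)\ge\LL(f^*)-43d$ for every $k$-mixture $f^*$.
\end{theorem}

\begin{proof}
Take $f_\cC$, where $\cC$ is the output of {\sc Relaxed}$(k)$. Apply
Corollary~\ref{cor: relaxed} below and Lemma~\ref{lm: reduction}.
\end{proof}

\begin{theorem}\label{thm: hard assignment}
The guarantee and the running time of Theorem~\ref{thm: main} also hold for the objective
$\frac1n\sum_{x\in X}\ln\max_{i\le k}\mathcal{N}(x;c_i,\sigma_i^2I)$ of~\cite{AK05}.
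\end{theorem}

\begin{proof}
Here the goal is to minimize $\Phi=\sum_x\min_i(\ln r_i+q_i(x))$ up to an additive $O(n)$.
After scaling, append zero coordinates so that the dimension is some $d'\ge\ln k$, and let
$\val$ and $\opt$ refer to $d'$. Any $k$ Gaussians, given weights $\frac1k$, have
$\val_1\le\Phi+2n$. So $\Phi\ge\opt(k)-2n$ by Lemma~\ref{lm: partition}.
By~\eqref{eq: fitted} and Corollary~\ref{cor: fit}, the centers and radii fitted to the
partition of {\sc Fit}$(k)$ have $\Phi\le\opt(k)+O(n)$.
\end{proof}

The matching lower bound is a direct consequence of the hardness of $k$-means. It concerns
instances whose dimension grows with the input.

\begin{theorem}\label{thm: hardness}
There is a constant $\eps>0$ such that it is NP-hard to find a $k$-mixture whose average
log-likelihood is within $\eps d$ of the maximum, even if $\Delta=O(\sqrt d)$.
\end{theorem}

\begin{proof}
We use the following result of Awasthi, Charikar, Krishnaswamy and Sinop~\cite{ACKS15}.
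Given a graph with $d$ vertices and $n$ edges, and given $k\le d$, let
$X=\{e_u+e_v:\ uv\text{ is an edge}\}\subset\RR^d$. Let $M$ be the minimum, over $k$
centers, of the average squared distance from a point of $X$ to its nearest center. For
some constant $\gamma>0$, it is NP-hard to distinguish $M\le1-\frac kn$ from
$M\ge1-\frac kn+\gamma$.

Take $\sigma_0^2=4/d$, without scaling, and put $K=-\frac d2\ln(2\pi\sigma_0^2)$. Projecting
the centers of a mixture onto the convex hull of $X$ does not decrease its likelihood.
After that, $\|x-c_i\|^2\le4=d\sigma_0^2$ for all $x\in X$, so
$\mathcal{N}(x;c_i,\sigma^2I)$ is nonincreasing in $\sigma\ge\sigma_0$. Hence every
$k$-mixture has $\LL\le K-\frac d8M$. The optimal $k$-means centers, with variances
$\sigma_0^2$ and equal weights, have $\LL\ge K-\frac d8M-\ln k$. For large $d$ we have
$\ln k<\gamma d/32$, so an error of $\gamma d/16$ separates the two cases.
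\end{proof}

\section{Proofs}\label{sec: proof}

The analysis rests on the following two guarantees, one for {\sc PrimalDual} and one for
{\sc Tree}. We derive their consequences first.

\begin{theorem}\label{thm: primal-dual}
For every $\lambda\ge0$ and every $k$, the output $\cC$ of {\sc PrimalDual}$(\lambda)$
satisfies
$$
\cost(\cC)+\lambda|\cC|\le\opt(k)+\lambda k+15n .
$$
\end{theorem}

\begin{theorem}\label{thm: dichotomy}
At least one of the following assertions holds.
\begin{enumerate}
\item $k>s(k)$ and $\opt(k-s(k))\le\opt(k)+O(n)$.
\item The output of {\sc Tree}$(k)$ has cost at most $\opt(k)+O(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: relaxed}
{\sc Relaxed}$(k)$ returns at most $k+s(k)$ clusters, of cost at most $\opt(k)+25n$.
\end{corollary}

\begin{proof}
Costs are nonnegative and $\opt(1)\le n\ln R$. So Theorem~\ref{thm: primal-dual} gives
$\lambda(|\cC|-1)\le n(\ln R+15)$, and the right end of the search interval indeed yields
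one cluster. If the procedure stops at $\lambda=0$, the claim follows from
Theorem~\ref{thm: primal-dual}. Otherwise Lemma~\ref{lm: forest} bounds the number of
clusters, and it remains to bound the cost.

The value $\hgt(y)$ never increases, and $a(k_1-k)=(1-a)(k-k_2)\le n$. By
Theorem~\ref{thm: primal-dual}, the final $y$ satisfies
\begin{align*}
\hgt(y)&\le a\cost(\cC_1)+(1-a)\cost(\cC_2)\\
&\le\opt(k)+15n+(\lambda_2-\lambda_1)(1-a)(k-k_2)\ \le\ \opt(k)+16n .
\end{align*}
Fix $x$, and write $u=u(x)$ and $v=v(x)$. If $u$ is selected, then $u\in S$, and the term of
$x$ in $\hgt(y)$ is $h_u$. Otherwise this term is $h_v$. In that case $v$ is a candidate for
the parent of $u$, so $j=\pi(u)$ exists, and $j\in S$ by Lemma~\ref{lm: forest}. Both $r_j$
and $r_v$ are at least $r_u$. Therefore,
$$
h_j+\tfrac12q_j(x)\le h_j+q_j(c_u)+q_u(x)\le h_v+q_v(c_u)+q_u(x)\le h_v+2q_v(x)+3q_u(x).
$$
In both cases $\min_{i\in S}(h_i+\frac12q_i(x))$ exceeds the term of $x$ by at most
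$3q_{i_1(x)}(x)+3q_{i_2(x)}(x)$. By~\eqref{eq: fitted}, these excesses add up to at most $6n$.
The weights in $S$ add up to at most $2$. So $\val_{1/2}(S)\le\opt(k)+24n$, and
Lemma~\ref{lm: partition} finishes the proof.
\end{proof}

\begin{corollary}\label{cor: fit}
The partition chosen by {\sc Fit}$(k)$ has cost at most $\opt(k)+O(n)$.
\end{corollary}

\begin{proof}
Write $s=s(k)$. If $k<(s+1)\ln R$, combine Theorem~\ref{thm: dichotomy} with
Corollary~\ref{cor: relaxed}. Otherwise $k>s$, and it suffices to show that
$\opt(k-s)\le\opt(k)+n$. Suppose that an optimal partition has $k'$ clusters, where
$k-s<k'\le k$. Merge its $k'-k+s+1$ smallest clusters into one. They contain at most
$(s+1)n/k$ points. For these points the term $\ln\rho(C)$ grows by at most $\ln R$, and the
term $\ln\frac n{|C|}$ does not grow. So the cost increases by at most $n$.
\end{proof}

We turn to Theorem~\ref{thm: primal-dual}. In the next three lemmas, $\alpha$ and $\beta$ are
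the final values of phase 1, and $S$ is the set opened in phase 2.

\begin{lemma}\label{lm: feasible}
The vector $\alpha$ satisfies~\eqref{eq: dual}.
\end{lemma}

\begin{proof}
This is clear for a component that is not tight. Let $i$ be tight, and suppose that
$\alpha_x>h_i+6q_i(x)$. As $\alpha_x\le\theta_i(x)$, the maximum in $\theta_i(x)$ is attained
by $\tau_i$, so $\alpha_x-q_i(x)\le\min\{\alpha_x,\tau_i\}$. Thus
$(\alpha_x-h_i-6q_i(x))^+\le\beta_{ix}$ for every $x$. Now apply~\eqref{eq: phase 1}.
\end{proof}

\begin{lemma}\label{lm: payers}
If $\beta_{ix}>0$ for some $i\in S$, then there is $j\in S$ with
$h_j+q_j(x)+\sum_{i\in S}\beta_{ix}\le\alpha_x$.
\end{lemma}

\begin{proof}
Let $i_1,\dots,i_m$ be the open components that $x$ pays, listed in the reverse of the
scanning order. Put $A_\ell=\alpha_x-h_{i_\ell}$ and $Q_\ell=q_{i_\ell}(x)$. Then
$$
0<\beta_{i_\ell x}\le A_\ell-5Q_\ell .
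$$
For $\ell\ge2$, the component $i_\ell$ precedes $i_{\ell-1}$ and does not block it. So the
third condition in~\eqref{eq: block} fails for $z=x$, which gives
$A_\ell<2Q_{\ell-1}<\frac25A_{\ell-1}$. Hence
$\sum_{\ell\ge2}\beta_{i_\ell x}\le\sum_{\ell\ge2}A_\ell\le\frac{10}3Q_1$. The total payment is
therefore at most $A_1-\frac53Q_1$, and we can take $j=i_1$.
\end{proof}

\begin{lemma}\label{lm: connection}
For every $x\in X$ there is $i\in S$ with $h_i+\frac16q_i(x)\le\alpha_x$.
\end{lemma}

\begin{proof}
Let $j$ be the witness of $x$, so that $\alpha_x=\theta_j(x)$. If $j\in S$, take $i=j$.
Otherwise some $i\in S$ blocks $j$, through a point $z$. Since $\beta_{jz}>0$, we have
$\tau_j>h_j+5q_j(z)$. So
$$
\alpha_z\le\theta_j(z)=\tau_j+q_j(z)\le\alpha_x-q_j(x)+q_j(z).
$$
Put $A=\alpha_z-h_i$. By~\eqref{eq: block}, $A\ge2q_j(z)$ and $A>5q_i(z)$. Therefore,
$$
\alpha_x-h_i\ge A-q_j(z)+q_j(x)\ge\tfrac12A+q_j(x)
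\ge\tfrac12\left(q_i(z)+q_j(z)+q_j(x)\right).
$$
On the other hand, $\|x-c_i\|\le\|x-c_j\|+\|c_j-z\|+\|z-c_i\|$ and $r_i\ge r_j$. Hence
$q_i(x)\le3(q_j(x)+q_j(z)+q_i(z))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: primal-dual}]
Apply Lemma~\ref{lm: payers} to the points that pay some open component, and
Lemma~\ref{lm: connection} to the other points. For every $x$ we get
$$
\min_{i\in S}\left(h_i+\tfrac16q_i(x)\right)+\sum_{i\in S}\beta_{ix}\le\alpha_x .
$$
Summing over $x$ and using~\eqref{eq: phase 1} gives
$\val_{1/6}(S)+\lambda|S|\le\sum_x\alpha_x$. By Lemmas~\ref{lm: feasible}
and~\ref{lm: duality}, the right-hand side is at most $\opt(k)+\lambda k+14n$. Finally, apply
Lemma~\ref{lm: partition} and note that $\frac12\ln6<1$.
\end{proof}

It remains to prove Theorem~\ref{thm: dichotomy}. A \emph{list} is a sequence of at most $k$
components with centers in $Z$ and weights in $\{\frac1k,\frac2k,\dots,1\}$. Repetitions are
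allowed, and the members of the list are called \emph{entries}. A \emph{scheme} is a list $S$
together with a map $\phi$ from the types to its entries. Its \emph{value} is
$$
\sum_{p\in P}n_p\left(h_{\phi(p)}+\tfrac18\hat q_{\phi(p)}(p)\right)+\frac nd\,w(S).
$$
By~\eqref{eq: types}, the value is at least $\val_{1/8}(S)$. An entry \emph{crosses} a node $v$
if it serves both a type in $v$ and a type outside $v$. The \emph{width} of a scheme is the
largest number of entries that cross one node.

\begin{lemma}\label{lm: table}
If there is a scheme of width at most $\omega$ and value $M$ whose entries belong to $\cG$,
then the output of {\sc Tree}$(k)$ has cost at most $M+2n$.
\end{lemma}

\begin{proof}
Delete the entries that serve no type. For a node $v$, let $A_v$ be the set of entries that
cross $v$. Let $B_v$ be the set of entries for which $v$ is the lowest node containing all
their types. If $v$ is internal, every entry of $B_v$ crosses both children, so
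$|B_v|\le\omega$. Also, every entry that crosses a child lies in $A_v\cup B_v$. If $v=\{p\}$,
then $|B_v|\le1$ and $\phi(p)\in A_v\cup B_v$. Each entry lies in exactly one set $B_v$, and
$A_P=\emptyset$. These sets are thus valid choices in the recurrence, so
$T(P,\emptyset,k)\le M$.

Conversely, the choices that attain $T(P,\emptyset,k)$ serve every type by a member of the
set $S$ that the procedure computes, and they pay for every member of $S$. So
$\val_{1/8}(S)\le T(P,\emptyset,k)$ by~\eqref{eq: types}. Apply Lemma~\ref{lm: partition}.
\end{proof}

For a list $S$, put
$\widehat{\val}(S)=\sum_pn_p\min_{i\in S}(h_i+\hat q_i(p))+\frac nd\,w(S)$.

\begin{lemma}\label{lm: start}
There is a list $S$ with radii at most $R$ such that $\widehat{\val}(S)\le\opt(k)+O(n)$.
\end{lemma}

\begin{proof}
We create one entry $i$ for each cluster $C$ of an optimal partition. Its weight is $|C|/n$
rounded up to a multiple of $\frac1k$, so the total weight is at most $2$.

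Suppose that $|C|\ge\frac n{kL}$. Let $r_i$ be $\rho(C)$ rounded up to a power of $2$. By
Markov's inequality, at least half of the points of $C$ lie within $\sqrt2\,r_i$ of $\cm(C)$.
Each of them is $r_i$-heavy. So some point of $Z_{r_i}$ lies within $8r_i$ of $\cm(C)$, and we
take it as $c_i$. Then $h_i\le h_{i(C)}+1$. By Proposition~\ref{pr: mean}, the average of $q_i$
over $C$ is at most $65$. By~\eqref{eq: types}, the average of $\hat q_i(p(x))$ is $O(1)$.

For a smaller cluster, take any center in $Z$ and the radius $R$. Then
$h_i\le h_{i(C)}+\ln R$ and $\hat q_i\le9$. The smaller clusters contain at most $n/L$ points
in total, and $\ln R<L$.
\end{proof}

Say that an entry $i$ is \emph{near} a node $v$ if $\dist(c_i,v)<\diam(v)$. The next lemma
arranges that few of the entries near a node compete for the largest radius.

\begin{lemma}\label{lm: inflate}
There is a list $S$ with radii at most $4R$ and $\widehat{\val}(S)\le\opt(k)+O(n)$ that has the
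following property. For every node $v$, all but at most $m_1$ of the entries $i$ that are near
$v$ and have $r_i<\diam(v)/\Lambda$ satisfy $r_j>\Lambda r_i$ for some entry $j$ near $v$.
\end{lemma}

\begin{proof}
Start with the list of Lemma~\ref{lm: start}. Draw independent variables $\xi_i\ge0$ with
$\Pr[\xi_i>t]=e^{-t}/\ln\Lambda$ for all $t\ge0$. Put $\tilde r_i=r_i\Lambda^{\xi_i}$, and
replace $r_i$ by $\min\{\tilde r_i,4R\}$. No value $\hat q_i(p)$ increases, and $h_i$ increases
by at most $\xi_i\ln\Lambda$, which has expectation $1$. So with probability at least $\frac12$,
$\widehat{\val}$ increases by at most $2n$.

Fix a node $v$. The set of entries near $v$ does not depend on the $\xi_i$. Put
$Y_i=\log_\Lambda\tilde r_i$. Call an entry $i$ near $v$ \emph{leading} if $Y_i\ge Y_j-1$ for
all $j$ near $v$. We claim that more than $m_1$ entries are leading with probability at most
$\frac1{8N}$. We may assume that more than $m_1$ entries are near $v$. Rank them by decreasing
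$Y_i$, breaking ties by position in the list. Condition on the set $I$ of the first $m_1$
entries, and on the values $Y_j$ of the remaining ones. Let $y$ be the largest of these values.
The variables $Y_i$, $i\in I$, are still independent, and each is conditioned either on
$Y_i\ge y$ or on $Y_i>y$. Each of them exceeds $y+1$ with probability at least
$\frac1{e\ln\Lambda}$. Indeed, this probability is $\frac1e$ if the condition excludes
$\xi_i=0$, and otherwise it is at least $\Pr[\xi_i>1]$. If one of them exceeds $y+1$, then no
entry outside $I$ is leading. So the probability in question is at most
$\exp(-\frac{m_1}{e\ln\Lambda})\le\frac1{8N}$, as claimed.

There are fewer than $2N$ nodes. Hence there is an outcome in which $\widehat{\val}$ increases
by at most $2n$ and every node has at most $m_1$ leading entries. Fix this outcome, and let $r$
denote the new radii. Let $i$ be near $v$ and not leading, with $r_i<\diam(v)/\Lambda$. Some
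$j$ near $v$ has $\tilde r_j>\Lambda\tilde r_i\ge\Lambda r_i$. Also
$4R\ge\diam(v)>\Lambda r_i$. So $r_j>\Lambda r_i$.
\end{proof}

We now turn this list $S$ into a scheme. Call an entry $i$ \emph{remote} from a node $v$ if
$\diam(v)\le\max\{r_i,\dist(c_i,v)\}$. Every entry is remote from every leaf, and an entry that
is remote from $v$ is remote from all the descendants of $v$. For a type $p$, let $v_i(p)$ be
the highest node that contains $p$ and from which $i$ is remote. Put
$$
g_i(p)=h_i+\dist(c_i,v_i(p))^2/r_i^2 .
$$
Since $\dist(c_i,v_i(p))\le\dist(c_i,p)\le2\dist(c_i,v_i(p))+r_i$, we have
\begin{equation}\label{eq: snapped}
h_i+\tfrac18\hat q_i(p)-\tfrac14\le g_i(p)\le h_i+\hat q_i(p).
\end{equation}
Let $\phi(p)$ be the first entry of the list that minimizes $g_i(p)$. By~\eqref{eq: snapped},
the scheme $(S,\phi)$ has value at most $\widehat{\val}(S)+\frac n4\le\opt(k)+O(n)$. Call an
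entry $i$ \emph{wide} at $v$ if it is near $v$ and $\diam(v)/\Lambda\le r_i<\diam(v)$.

\begin{lemma}\label{lm: crossing}
For every node $v$, at most $1+m_1$ entries cross $v$ without being wide at $v$.
\end{lemma}

\begin{proof}
If $i$ is remote from $v$, then $g_i$ is constant on $v$. So at most one remote entry serves a
type in $v$. Let $i$ be an entry that crosses $v$ and is neither remote nor wide. Then $i$ is
near $v$ and $r_i<\diam(v)/\Lambda$. By Lemma~\ref{lm: inflate}, it suffices to show that no
entry $j$ near $v$ has $r_j>\Lambda r_i$. Suppose that $j$ is such an entry.

The entry $i$ serves a type in $v$ and a type outside $v$. By~\eqref{eq: linkage}, one of the
two, say $p$, has $\dist(c_i,p)\ge\diam(v)/(2N)$. Put $Q=\hat q_i(p)$. Then
$Q\ge(\frac\Lambda{2N})^2=196H^2$. As both entries are near $v$,
$$
\dist(c_j,p)\le3\diam(v)+\dist(c_i,p)\le7N\cdot\dist(c_i,p).
$$
So $\hat q_j(p)\le(\frac{7N}\Lambda)^2Q\le Q/16$. Also $h_j\le\ln(4R)+\ln k=H$.
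By~\eqref{eq: snapped},
$$
g_j(p)\le H+\tfrac1{16}Q<\tfrac18Q-\tfrac14\le g_i(p).
$$
This contradicts $\phi(p)=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
Write $s=s(k)$. Suppose first that at every node at most $m_2$ entries are wide. By
Lemma~\ref{lm: crossing}, the scheme $(S,\phi)$ has width at most $\omega$. Round every radius
up to a power of $2$, keeping $\phi$. The entries now belong to $\cG$, the width is unchanged,
and the value increases by at most $n$. Lemma~\ref{lm: table} gives the second assertion.

Now suppose that more than $m_2$ entries are wide at some node $v$. Then $k>m_2\ge s+1$. Among
these entries, take the $s+1$ that serve the fewest points. Together they serve at most
$(s+1)n/m_2$ points. Replace them by a single entry $j$, which serves all their types. It has
the center of one of them, the radius $2\diam(v)$, and the weight $\frac1k$. For each replaced
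entry $i$ we have $\dist(c_i,c_j)\le3\diam(v)$ and $\diam(v)/\Lambda\le r_i<\diam(v)$. Hence,
for every type $p$,
$$
h_j\le h_i+\ln(2\Lambda k),\qquad\hat q_j(p)\le\tfrac12\hat q_i(p)+\tfrac92 .
$$
So each affected point pays at most $1+\ln(2\Lambda k)$ more, and the total weight does not
increase. By the choice of $m_2$, the value of the scheme increases by at most $n$. The new
scheme has at most $k-s$ entries. Lemma~\ref{lm: partition} gives
$\opt(k-s)\le\opt(k)+O(n)$, which is the first assertion.
\end{proof}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{PrimalDual}{$\lambda$}
\State raise $\alpha_x$ for all active $x$, recording the time $\tau_i$ at which each $i\in\cF$ becomes tight
\State make $x$ inactive at the first time of the form $\theta_i(x)$
\State $S\gets\emptyset$
\For{each tight $j$, by nonincreasing radius}
\State add $j$ to $S$ unless some $i\in S$ blocks $j$
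\EndFor
\State \Return $\prt_{1/6}(S)$
\EndProcedure
\Statex
\Procedure{Relaxed}{$k$}
\State if {\sc PrimalDual}$(0)$ has at most $k$ clusters, return them
\State find $\cC_1$ and $\cC_2$ by bisection on $\lambda$, and build the forest $\pi$
\State round $y\equiv a$ piece by piece, collecting the split vertices in $W$
\State \Return $\prt_{1/2}(\{\text{selected components}\}\cup W\cup\pi(W))$
\EndProcedure
\Statex
\Procedure{Tree}{$k$}
\State compute $Z$, the types $P$, their binary tree, and the table $T$
\State \Return $\prt_{1/8}(S)$, where $S$ attains $T(P,\emptyset,k)$
\EndProcedure
\Statex
\Procedure{Fit}{$k$}
\State if $k>s(k)$, run {\sc Relaxed}$(k-s(k))$
\State if $k<(s(k)+1)\ln R$, run {\sc Tree}$(k)$
\State \Return $f_\cC$, where $\cC$ is the cheapest partition computed
\EndProcedure
\end{algorithmic}
\caption{Fitting a mixture of spherical Gaussians}\label{fig: alg}
\end{algorithm}

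\clearpage

\begin{thebibliography}{ACKS15}

\bibitem[ACKS15]{ACKS15}
P.~Awasthi, M.~Charikar, R.~Krishnaswamy, and A.~K. Sinop.
The hardness of approximation of Euclidean $k$-means.
In \emph{SoCG}, 2015. arXiv:1502.03316.

\bibitem[AJOS14]{AJOS14}
J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh.
Near-optimal-sample estimators for spherical Gaussian mixtures.
In \emph{NIPS}, 2014.

\bibitem[AK05]{AK05}
S.~Arora and R.~Kannan.
Learning mixtures of separated nonspherical Gaussians.
\emph{Annals of Applied Probability}, 15(1A):69--92, 2005.

\bibitem[BBB16]{BBB16}
J.~Bl\"omer, S.~Brauer, and K.~Bujna.
Hard-clustering with Gaussian mixture models.
arXiv:1603.06478, 2016.

\bibitem[BOR21]{BOR21}
S.~Banerjee, R.~Ostrovsky, and Y.~Rabani.
Min-sum clustering (with outliers).
In \emph{APPROX/RANDOM}, 2021. arXiv:2011.12169.

\bibitem[BS10]{BS10}
M.~Belkin and K.~Sinha.
Polynomial learning of distribution families.
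In \emph{FOCS}, 2010.

\bibitem[Che09]{Che09}
K.~Chen.
On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications.
\emph{SIAM Journal on Computing}, 39(3), 2009.

\bibitem[CP04]{CP04}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{Journal of Computer and System Sciences}, 68(2), 2004.

\bibitem[Das99]{Das99}
S.~Dasgupta.
Learning mixtures of Gaussians.
In \emph{FOCS}, 1999.

\bibitem[DK20]{DK20}
I.~Diakonikolas and D.~M. Kane.
Small covers for near-zero sets of polynomials and learning latent variable models.
In \emph{FOCS}, 2020.

\bibitem[DLR77]{DLR77}
A.~P. Dempster, N.~M. Laird, and D.~B. Rubin.
Maximum likelihood from incomplete data via the EM algorithm.
\emph{Journal of the Royal Statistical Society, Series B}, 39:1--38, 1977.

\bibitem[FKW19]{FKW19}
D.~Feldman, Z.~Kfir, and X.~Wu.
Coresets for Gaussian mixture models of any shape.
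arXiv:1906.04895, 2019.

\bibitem[HC26]{HC26}
H.~He and G.~Cheng.
Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time.
arXiv:2608.12701, 2026.

\bibitem[HKS25]{HKS25}
M.~G. Herold, E.~Kipouridis, and J.~Spoerhase.
Clustering to minimize cluster-aware norm objectives.
In \emph{SODA}, 2025. arXiv:2410.24104.

\bibitem[JV01]{JV01}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM}, 48(2), 2001.

\bibitem[KW56]{KW56}
J.~Kiefer and J.~Wolfowitz.
Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters.
\emph{Annals of Mathematical Statistics}, 27(4), 1956.

\bibitem[LFKF18]{LFKF18}
M.~Lucic, M.~Faulkner, A.~Krause, and D.~Feldman.
Training Gaussian mixture models at scale via coresets.
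\emph{Journal of Machine Learning Research}, 18, 2018.

\bibitem[LS16]{LS16}
S.~Li and O.~Svensson.
Approximating $k$-median via pseudo-approximation.
\emph{SIAM Journal on Computing}, 45(2), 2016.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\bibitem[MV10]{MV10}
A.~Moitra and G.~Valiant.
Settling the polynomial learnability of mixtures of Gaussians.
In \emph{FOCS}, 2010.

\bibitem[TD18]{TD18}
C.~Tosh and S.~Dasgupta.
Maximum likelihood estimation for mixtures of spherical Gaussians is NP-hard.
\emph{Journal of Machine Learning Research}, 18(175):1--11, 2018.

\bibitem[TH26]{TH26}
Do Ngoc Tuan and Dao Quang Hiep.
Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures.
arXiv:2611.36890, 2026.

\bibitem[VW04]{VW04}
S.~Vempala and G.~Wang.
A spectral algorithm for learning mixture models.
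\emph{Journal of Computer and System Sciences}, 68(4), 2004.

\end{thebibliography}

\end{document}
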